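\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\newtheorem*{question}{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\sO}{\mathcal O}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Nm}{\operatorname{Nm}}
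\newcommand{\ext}{{\textstyle\bigwedge^2}}

\begin{document}
\title[The Brauer map of a bielliptic surface]{The Brauer map of a bielliptic surface\\ via a mapping torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the description, due to Ferrari, Tirabassi and Vodrup, of the pullback from the Brauer group of a complex bielliptic surface to that of its canonical cover. One computation in the homology of a mapping torus yields the kernel for all seven types. We recover their criteria for types 1, 3 and 5. For type 2 their condition for a nonzero kernel turns out to be necessary but not sufficient, and we prove the corrected statement.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $p\colon Y'\to Y$ be a morphism of smooth complex projective surfaces. Pulling back classes in $\Br(Y)=H^2_{\text{\'et}}(Y,\mathbb G_m)$ defines the \emph{Brauer map} $p_{\Br}\colon\Br(Y)\to\Br(Y')$. Beauville \cite{Be09} determined when it vanishes for the K3 cover of an Enriques surface. Ferrari, Tirabassi and Vodrup \cite{FTV} studied the same problem for bielliptic surfaces, and the purpose of this note is to give a simpler solution of it.

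By the classification of Bagnera and De Franchis \cite[List VI.20]{Be96}, a bielliptic surface is a quotient $S=(A\times B)/G$, where $A$ and $B$ are elliptic curves and $G\simeq\Z/n\Z\times\Z/m\Z$ is generated by
\begin{equation}\label{eq:action}
\sigma(x,y)=(x+\tau,\ \zeta y),\qquad t(x,y)=(x+\theta_1,\ y+\theta_2).
\end{equation}
Here $\zeta$ is a primitive $n$-th root of unity acting on $B$, the point $\tau$ has order $n$, the points $\theta_1$ and $\theta_2$ have order $m$, $\langle\tau\rangle\cap\langle\theta_1\rangle=0$, and $\zeta\theta_2=\theta_2$. Table \ref{table} lists the possible pairs $(n,m)$. Its last row is classical (see \cite{Se90}) and will also come out of our computation.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.25}
\centering
\begin{tabular}{l|ccccccc}
Type & 1&2&3&4&5&6&7\\ \hline
$(n,m)$ & $(2,1)$&$(2,2)$&$(4,1)$&$(4,2)$&$(3,1)$&$(3,3)$&$(6,1)$\\
$\Br(S)$ & $(\Z/2\Z)^2$&$\Z/2\Z$&$\Z/2\Z$&$0$&$\Z/3\Z$&$0$&$0$
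\end{tabular}
\medskip
\caption{The seven types and their Brauer groups.}\label{table}
\end{table}

The stabilizer of $dx\wedge dy$ in $G$ is $\langle t\rangle$. Hence $p_g(S)=0$, and the canonical cover of $S$ is $\pi\colon X=(A\times B)/\langle t\rangle\to S$.

\begin{question}
Which Brauer classes of $S$ vanish on $X$?
\end{question}

A surface of type 2 or 3 also has a double cover $\tilde\pi\colon\tilde S\to S$ by a surface of type 1, namely $\tilde S=(A\times B)/\langle\sigma\rangle$ or $\tilde S=(A\times B)/\langle\sigma^2\rangle$ respectively. The first two statements below are Theorems 1.1 and 1.2 of \cite{FTV}.

\begin{introthm}\label{thmA}
The map $\tilde\pi_{\Br}$ is zero in type 2 and injective in type 3.
\end{introthm}

\begin{introthm}\label{thmB}
If $\Hom(A,B)=0$, then $\pi_{\Br}$ is injective.
\end{introthm}

For isogenous curves, \cite{FTV} gives five further theorems, type by type. We obtain the answer from the following description of the kernel. Put $\nu=n/(1-\zeta)=\prod_{j=2}^{n-1}(1-\zeta^j)$. This lies in $\Z[\zeta]$, so it is an endomorphism of $B$.

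\begin{introthm}\label{thmC}
\textup{(a)} If $G$ is cyclic, then
\[
\Ker\pi_{\Br}\simeq\{g\in\Hom(A,B)\mid \nu g(\tau)=0\}\big/(1-\zeta)\Hom(A,B).
\]
\textup{(b)} If $S$ is of type 2, then
\[
\Ker\pi_{\Br}\simeq\Hom(A,B)\big/\{f\in\Hom(A,B)\mid f(\theta_1)\in\langle\theta_2\rangle\}.
\]
\end{introthm}

Part (a) gives Theorems 5.8, 5.10, 5.14 and 5.19 of \cite{FTV} as they are stated there (Corollaries \ref{cor:1} and \ref{cor:35}). Part (b) gives one implication of \cite[Theorem 5.21]{FTV}. The other implication is false (Example \ref{ex:2} and Remark \ref{rmk:2}), and Corollary \ref{cor:2} replaces that theorem by a necessary and sufficient condition.

The proof in \cite{FTV}, which is the only one we know of, starts from Beauville's isomorphism
\begin{equation}\label{eq:beauville}
\Ker\pi_{\Br}\simeq\Ker\bigl(\Nm\colon\Pic(X)\to\Pic(S)\bigr)\big/(1-\sigma^*)\Pic(X)
\end{equation}
\cite[Proposition 4.1]{Be09} and computes norms of line bundles for each type. It needs a study of the multiple fibers of $S\to\mathbb P^1$ and a separate argument for type 2. Our proofs use none of this, and no result of \cite{FTV}. The Brauer map is dual to the pushforward of transcendental $2$-cycles. Since $S$ is the mapping torus of an automorphism of a real $3$-torus, this pushforward can be read off from the Wang sequence, for all types at once.

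The tools are classical. Beauville \cite[\S\S2--3]{Be09} already describes the Brauer map of an Enriques surface by pushing forward the transcendental lattice, and Proposition \ref{prop:dual} is that description with the torsion retained. Mapping tori are standard in the study of flat $4$-manifolds \cite[Chapter 8]{Hi}. The relation between $\Br(A\times B)$ and $\Hom(A,B)$ behind Lemma \ref{lem:TX} is found in Skorobogatov and Zarhin \cite[\S3]{SZ}. Gazaki \cite{Ga} uses that relation, with Theorem \ref{thmB} as an input, to study the image of $\pi_{\Br}$ in type 1.

Section \ref{sec:background} sets up coordinates and the duality, and Section \ref{sec:torsion} contains the homology computation. Theorem \ref{thmA} is deduced in Section \ref{sec:bielliptic}, and Theorems \ref{thmB} and \ref{thmC} in Section \ref{sec:canonical}.

\begin{notation}
Homology has integer coefficients, and a \emph{character} is a homomorphism to $\Q/\Z$. The second homology of a real torus with lattice $\Lambda$ is identified with $\ext\Lambda$. For subgroups $U,U'$ of a vector space, $U\wedge U'$ is the group generated by the products $u\wedge u'$. For a point $x$ of an elliptic curve, $P_x=\sO([x]-[0])$. All references to \cite{FTV} concern the arXiv text; we have not compared it with the journal version.
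\end{notation}

\section{Background and preliminaries}\label{sec:background}

\subsection{The lattice of the canonical cover}
Write $A=\CC/\Lambda_A$ and $B=\CC/\Lambda_B$, and let $V_A$ and $V_B$ be the $\Q$-spans of the two lattices. We regard $\Hom(A,B)_\Q$ as the space of $\CC$-linear maps $\CC\to\CC$ sending $V_A$ into $V_B$.

There is a basis $\tau,\tau'$ of $A[n]$ with $\frac nm\tau'=\theta_1$. Indeed, for $m=1$ the equation is vacuous. For $m>1$ any solution $\tau'$ will do, because $n$ is a power of the prime $m$ and $\frac nm\tau,\theta_1$ is a basis of $A[m]$. Since $(\Z/n\Z)^*=\{\pm1\}$, the map $\mathrm{GL}_2(\Z)\to\mathrm{GL}_2(\Z/n\Z)$ is onto, so $\tau,\tau'$ lifts to a basis of $\Lambda_A$. Thus we can choose $a,e\in V_A$ and $b\in V_B$ such that
\[
\Lambda_A=\Z a\oplus\Z me,\qquad\text{and}\qquad a/n,\ e,\ b\quad\text{represent}\quad\tau,\ \theta_1,\ \theta_2 .
\]
The lattice of $X$ is generated by $\Lambda_A$, $\Lambda_B$ and $e+b$. As $mb\in\Lambda_B$, it equals
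\begin{equation}\label{eq:lattice}
\Lambda_X=\Z a\oplus L,\qquad\text{where}\quad L=\Z(e+b)\oplus\Lambda_B .
\end{equation}

Fix a generator $\beta$ of $\ext\Lambda_B$, and define a real alternating form on $\CC=\Lambda_B\otimes\RR$ by $y\wedge y'=\det(y,y')\beta$. It is a multiple of $\operatorname{Im}(\bar yy')$, so $\det(y,zy')=\det(\bar zy,y')$ for $z\in\CC$. The lattice $\Lambda_B$ is self-dual for this form. Hence
\[
\Lambda_0=\{\lambda\in\Lambda_B\mid\det(b,\lambda)\in\Z\}
\]
and $\Lambda_B+\Z b$ are dual lattices, and $\Lambda_0$ has index $m$ in $\Lambda_B$.

\subsection{Brauer groups as groups of characters}

\begin{lemma}\label{lem:char}
Let $H$ be a finitely generated abelian group, let $N\subseteq\Hom(H,\Q)$ be a $\Q$-subspace, and let $T\subseteq H$ be the common kernel of the elements of $N$. The characters of $H$ vanishing on $T$ are exactly the reductions modulo $\Z$ of the elements of $N$.
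\end{lemma}

\begin{proof}
The group $H/T$ is free, so each of its characters lifts to $\Hom(H/T,\Q)$. This space equals $N$, because $N$ is a subspace of it with zero common kernel.
\end{proof}

For a smooth complex projective surface $Y$, let $T(Y)\subseteq H_2(Y)$ be the subgroup on which the first Chern classes of all line bundles vanish. It contains the torsion of $H_2(Y)$.

\begin{prop}\label{prop:dual}
There is an isomorphism $\Br(Y)\simeq\Hom(T(Y),\Q/\Z)$ under which the Brauer map of any morphism $p\colon Y'\to Y$ is dual to $p_*\colon T(Y')\to T(Y)$.
\end{prop}

\begin{proof}
The Kummer sequence gives a functorial exact sequence
\[
\NS(Y)_\Q\longrightarrow H^2(Y,\Q/\Z)\longrightarrow\Br(Y)\longrightarrow0
\]
(take the direct limit of \cite[(2.a)]{Be09}). As $\Q/\Z$ is divisible, the middle term is the character group of $H_2(Y)$, and it surjects onto that of $T(Y)$. By Lemma \ref{lem:char}, the kernel of this surjection is the image of $\NS(Y)_\Q$.
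\end{proof}

Since $p_g(S)=0$, every class in $H^2(S,\Z)$ is algebraic. Therefore $T(S)=H_2(S)_{\mathrm{tor}}$.

\subsection{The transcendental cycles of the canonical cover}
We have
\[
H_2(X)_\Q=\ext V_A\oplus(V_A\wedge V_B)\oplus\ext V_B,\qquad\text{and we set}\qquad W=H_2(X)\cap(V_A\wedge V_B).
\]
Each $f\in\Hom(A,B)_\Q$ defines a form $E_f\colon W\to\Q$ by $E_f(x\wedge y)=\det(f(x),y)$.

\begin{lemma}\label{lem:TX}
The group $T(X)$ is the common kernel in $W$ of the forms $E_f$.
\end{lemma}

\begin{proof}
The space $\NS(X)_\Q$ consists of the rational alternating forms on $V_A\oplus V_B$ whose real extension is invariant under multiplication by $i$ \cite[Proposition 2.1.6]{BL}. This condition can be checked separately on the three summands above. On the two outer ones it always holds, and the corresponding forms cut out $W$. A form on the middle one is $x\wedge y\mapsto\det(f(x),y)$ for a unique linear map $f\colon V_A\to V_B$. After extending scalars to $\RR$, the condition reads $\det(f(ix),iy)=\det(f(x),y)$. The right-hand side equals $\det(if(x),iy)$, so the condition says that $f$ is $\CC$-linear.
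\end{proof}

\section{The torsion of the second homology of a bielliptic surface}\label{sec:torsion}

The three theorems rest on the following computation.

\begin{prop}\label{prop:key}
We have $W=(a\wedge\Lambda_B)\oplus(e\wedge\Lambda_0)$. The map $\pi_*$ sends $W$ onto $T(S)$, and its kernel on $W$ is
\[
K=(a\wedge\Lambda_B)\oplus\bigl(e\wedge(1-\zeta)\Lambda_B\bigr).
\]
\end{prop}

Recall that the mapping torus $M_h$ of a homeomorphism $h\colon F\to F$ has an exact Wang sequence
\begin{equation}\label{eq:wang}
H_2(F)\xrightarrow{1-h_*}H_2(F)\longrightarrow H_2(M_h)\longrightarrow H_1(F)\xrightarrow{1-h_*}H_1(F),
\end{equation}
whose second arrow is induced by the inclusion of a fiber \cite[Example 2.48]{Ha}.

\begin{proof}[Proof of Proposition \ref{prop:key}]
By \eqref{eq:lattice} we have $H_2(X)=(a\wedge L)\oplus\ext L$, and the elements of $\ext L$ are
\begin{equation}\label{eq:element}
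c=(e+b)\wedge\lambda+k\beta=e\wedge\lambda+\bigl(\det(b,\lambda)+k\bigr)\beta,\qquad\lambda\in\Lambda_B,\ k\in\Z .
\end{equation}
A class $a\wedge l+c$ has no component in $\ext V_A$ exactly when $l\in\Lambda_B$, and no component in $\ext V_B$ exactly when $c\in e\wedge\Lambda_0$. This gives the formula for $W$. We now compute $\pi_*$ on each summand.

\emph{The summand $e\wedge\Lambda_0$.} Let $F$ be the $3$-torus $(L\otimes\RR)/L$, so that $X=(\RR a/\Z a)\times F$. By \eqref{eq:action}, $\sigma$ rotates the circle through $a/n$ and acts on $F$ by the linear automorphism $h$ that fixes $e$ and multiplies $\Lambda_B$ by $\zeta$. Hence $S=X/\langle\sigma\rangle$ is the mapping torus of $h$. Since $H_1(F)$ is torsion free, \eqref{eq:wang} shows that $\pi_*$ identifies the torsion of $\ext L/(1-h_*)\ext L$ with $T(S)$.

Now $h_*$ fixes $e$ and $\beta$, so $1-h_*$ sends the class \eqref{eq:element} to $e\wedge(1-\zeta)\lambda$. The image of $1-h_*$ is therefore $e\wedge(1-\zeta)\Lambda_B$, and its saturation is $\ext L\cap(e\wedge V_B)=e\wedge\Lambda_0$. Thus $\pi_*$ maps $e\wedge\Lambda_0$ onto $T(S)$ with kernel $e\wedge(1-\zeta)\Lambda_B$.

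\emph{The summand $a\wedge\Lambda_B$.} These classes come from the $\sigma$-stable subtorus $(\RR a/\Z a)\times B$ of $X$. Its image $M\subset S$ is the mapping torus of $\zeta\colon B\to B$. As $1-\zeta_*$ is zero on $H_2(B)$ and injective on $H_1(B)$, the sequence \eqref{eq:wang} gives $H_2(M)\simeq\Z$. Because $\pi\sigma=\pi$, the map $\Lambda_B\to H_2(M)$, $\lambda\mapsto\pi_*(a\wedge\lambda)$, factors through the finite group $\Lambda_B/(1-\zeta)\Lambda_B$. So it is zero.
\end{proof}

In particular $\Br(S)$ is dual to $\Lambda_0/(1-\zeta)\Lambda_B$, a group of order $|1-\zeta|^2/m$. This gives the last row of Table \ref{table}. We also record two special cases of the formulas for $W$ and $K$:
\begin{equation}\label{eq:special}
\Lambda_A\wedge\Lambda_B=
\begin{cases}
W&\text{if $G$ is cyclic (then $m=1$),}\\
K&\text{if $S$ is of type 2 (then $m=1-\zeta=2$).}
\end{cases}
\end{equation}

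\section{The Brauer map to a bielliptic double cover}\label{sec:bielliptic}

\begin{proof}[Proof of Theorem \ref{thmA}]
The surface $\tilde S$ has type 1 and canonical cover $A\times B$. By Proposition \ref{prop:key} and \eqref{eq:special} applied to $\tilde S$, the group $T(\tilde S)$ is the image of $\Lambda_A\wedge\Lambda_B\subset H_2(A\times B)$. The map $A\times B\to S$ factors through both $\tilde S$ and $X$, so
\[
\tilde\pi_*T(\tilde S)=\pi_*(\Lambda_A\wedge\Lambda_B).
\]
By \eqref{eq:special} applied to $S$, this is $\pi_*K=0$ in type 2 and $\pi_*W=T(S)$ in type 3. Proposition \ref{prop:dual} finishes the proof.
\end{proof}

\section{The Brauer map to the canonical cover}\label{sec:canonical}

\subsection{Non-isogenous curves}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\Hom(A,B)=0$, then $T(X)=W$ by Lemma \ref{lem:TX}. So $\pi_*\colon T(X)\to T(S)$ is onto by Proposition \ref{prop:key}, and its dual $\pi_{\Br}$ is injective.
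\end{proof}

\subsection{The kernel in general}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Propositions \ref{prop:dual} and \ref{prop:key}, $\Ker\pi_{\Br}$ is the group of characters of $W$ that vanish on both $K$ and $T(X)$. By Lemmas \ref{lem:char} and \ref{lem:TX}, the characters vanishing on $T(X)$ are the reductions of the forms $E_f$. Therefore
\begin{equation}\label{eq:kernel}
\Ker\pi_{\Br}\simeq\frac{\{f\in\Hom(A,B)_\Q\mid E_f(K)\subseteq\Z\}}{\{f\in\Hom(A,B)_\Q\mid E_f(W)\subseteq\Z\}}.
\end{equation}
As $\Lambda_B$ is self-dual, $E_f$ is integral on $\Lambda_A\wedge\Lambda_B$ exactly when $f\in\Hom(A,B)$.

(a) By \eqref{eq:special}, the denominator of \eqref{eq:kernel} is $\Hom(A,B)$. The numerator is defined by the conditions $f(a)\in\Lambda_B$ and $(1-\bar\zeta)f(e)\in\Lambda_B$. Substitute $g=(1-\zeta)f$. The denominator becomes $(1-\zeta)\Hom(A,B)$. Since $1-\zeta=-\zeta(1-\bar\zeta)$, the two conditions become
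\[
\nu g(a/n)\in\Lambda_B,\qquad g(e)\in\Lambda_B.
\]
The first implies $g(a)\in\Lambda_B$, and $a,e$ is a basis of $\Lambda_A$. So together they say that $g\in\Hom(A,B)$ and $\nu g(\tau)=0$.

(b) By \eqref{eq:special}, the numerator of \eqref{eq:kernel} is $\Hom(A,B)$. An element $f$ of it lies in the denominator exactly when $E_f$ is integral on $e\wedge\Lambda_0$. This means that $f(e)$ lies in the dual lattice $\Lambda_B+\Z b$ of $\Lambda_0$, that is, $f(\theta_1)\in\langle\theta_2\rangle$.
\end{proof}

\subsection{Isogenous curves, type by type}
Assume now that $A$ and $B$ are isogenous. It remains to translate Theorem \ref{thmC} into the language of \cite{FTV}. The dual isogeny $\varphi\mapsto\hat\varphi$ is a group isomorphism $\Hom(B,A)\to\Hom(A,B)$. It reverses composition, it is complex conjugation on endomorphisms, and it satisfies
\begin{equation}\label{eq:dualisog}
\varphi^*P_x\simeq P_{\hat\varphi(x)}
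\end{equation}
\cite[III.6]{Si}. If $B$ has no complex multiplication, write $\Hom(B,A)=\Z\psi$ and put $\Psi=\{\psi\}$. Otherwise write $\Hom(B,A)=\Z\psi_1\oplus\Z\psi_2$ and put $\Psi=\{\psi_1,\psi_2,\psi_1+\psi_2\}$.

\subsubsection{Surfaces of type 1}

\begin{cor}\label{cor:1}
In type 1, $\pi_{\Br}$ fails to be injective if and only if $\varphi^*P_\tau$ is trivial for some $\varphi\in\Psi$. It is zero if and only if $B$ has complex multiplication and $\varphi^*P_\tau$ is trivial for all $\varphi\in\Psi$.
\end{cor}

\begin{proof}
Here $1-\zeta=2$ and $\nu=1$. The duals of the elements of $\Psi$ represent the nonzero classes of $\Hom(A,B)/2\Hom(A,B)$, once each. By Theorem \ref{thmC}(a) and \eqref{eq:dualisog}, the nonzero elements of $\Ker\pi_{\Br}$ are in bijection with the $\varphi\in\Psi$ for which $\varphi^*P_\tau$ is trivial. Both claims follow, since $\Br(S)$ has three nonzero elements.
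\end{proof}

\subsubsection{Surfaces of types 3 and 5}
In these cases $\Hom(B,A)$ is a finitely generated torsion-free module of rank one over the principal ideal domain $\Z[\zeta]$. Hence it is free; let $\psi$ be any generator.

\begin{cor}\label{cor:35}
In types 3 and 5, $\pi_{\Br}$ is zero if the line bundle
\[
(1+\zeta)^*\psi^*P_{2\tau}\quad\text{(type 3)},\qquad(1+2\zeta)^*\psi^*P_\tau\quad\text{(type 5)}
\]
is trivial, and it is injective otherwise.
\end{cor}

\begin{proof}
We have $\Hom(A,B)=\Z[\zeta]\hat\psi$. Its quotient by $1-\zeta$ is generated by $\hat\psi$ and has the same prime order as $\Br(S)$. By Theorem \ref{thmC}(a), $\pi_{\Br}$ is zero if $\nu\hat\psi(\tau)=0$, and injective otherwise. Now $\bar\zeta\nu$ equals $2(1+\bar\zeta)$ in type 3 and $1+2\bar\zeta$ in type 5. So by \eqref{eq:dualisog} the bundle in the statement is $P_y$ with $y=\bar\zeta\nu\hat\psi(\tau)$.
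\end{proof}

\begin{ex}
Let $R=\Z[i]$ in types 1 and 3, and $R=\Z[\zeta]$ in type 5. Take $\Lambda_B=R$, $\Lambda_A=\Z a\oplus\Z$ with $a\in R\setminus\Z$, and $\tau=a/n$. Then $\Hom(A,B)=R$, and Theorem \ref{thmC}(a) identifies $\Ker\pi_{\Br}$ with the annihilator of $a$ in $R/(1-\zeta)R$. In type 1, the values $a=i,\ 1+i,\ 2i$ give kernels of order $1$, $2$, $4$. In types 3 and 5, the map $\pi_{\Br}$ is injective for $a=\zeta$ and zero for $a=k(1-\zeta)$, $k\geq1$. In the last case $\operatorname{End}(A)=\Z+kR$. So infinitely many curves $A$ give the zero map, contrary to the informal count in the introduction of \cite{FTV}.
\end{ex}

\subsubsection{Surfaces of type 2}

\begin{cor}\label{cor:2}
In type 2, $\pi_{\Br}$ is zero if there is $\varphi\in\Psi$ such that $\varphi^*P_{\theta_1}$ is isomorphic to neither $\sO_B$ nor $P_{\theta_2}$. Otherwise it is injective.
\end{cor}

\begin{proof}
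The duals of the elements of $\Psi$ generate $\Hom(A,B)$, and $\Br(S)$ has order $2$. Apply Theorem \ref{thmC}(b) and \eqref{eq:dualisog}.
\end{proof}

\begin{ex}\label{ex:2}
Let $A=B$ have no complex multiplication, and take $\Psi=\{\mathrm{id}\}$. Then $\pi_{\Br}$ is zero if $\theta_1\neq\theta_2$, and injective if $\theta_1=\theta_2$.
\end{ex}

\begin{rmk}\label{rmk:2}
According to \cite[Theorem 5.21]{FTV}, $\pi_{\Br}$ is zero exactly when some $\varphi\in\Psi$ has $\varphi(\theta_2)\ne0$ or $\varphi^*P_{\theta_1}\not\simeq\sO_B$. Corollary \ref{cor:2} shows that this condition is necessary. The case $\theta_1=\theta_2$ of Example \ref{ex:2} shows that it is not sufficient.

The proof of sufficiency there observes that the class of $(1\times\varphi)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e bundle, does not descend to $X$. The next step, however, requires that no sum of this class and fiber classes descends. In our example the diagonal is such a sum, and it is $t$-invariant.

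As an independent check, the method of \cite{FTV} also gives injectivity in this example. Let $D_\pm\subset X$ be the images of the $t$-invariant curves $y=\pm x$. Then $\sigma$ exchanges their classes, $D_\pm^2=0$, and $D_+\cdot D_-=2$. So $(1-\sigma^*)[D_+]$ has square $-4$ and is primitive in the even lattice $\NS(X)$. It therefore generates the anti-invariant part of $\NS(X)$, which has rank one. A line bundle of trivial norm has anti-invariant class, so modulo $(1-\sigma^*)\Pic(X)$ it lies in $\Pic^0(X)\cap\Ker\Nm$. This group is contained in $(1-\sigma^*)\Pic(X)$ by \cite[Proposition 5.1]{FTV}, and \eqref{eq:beauville} gives $\Ker\pi_{\Br}=0$.
\end{rmk}

\end{document}
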